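# Semisimplicity of tensor envelopes: a fixed-point criterion and a Taylor dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop proved that the tensor envelope of a subobject-finite, exact Mal'cev category becomes semisimple modulo negligible morphisms, in characteristic zero. We give a necessary and sufficient condition for this semisimplicity, for every subobject-finite regular category, degree function and field. For categories of finite idempotent algebras in characteristic zero, we show that it holds exactly when the algebras are Taylor, whatever the degree function. We also prove that semisimplicity of the envelope itself forces the Mal'cev condition, and we extend Knop's parametrization of simple objects to all pseudovarieties.

## 1. Introduction

Let $K$ be a field, $\mathcal A$ a subobject-finite regular category in the sense of Knop [K], and $\delta$ a $K$-valued degree function. Thus $\delta$ is defined on surjections, equals $1$ on identities, is multiplicative, and is invariant under pullback. Nonexistent limits are denoted by $\emptyset$. By [K, Thm. 3.6] we may and do assume that the terminal object $\mathbf 1$ has no proper subobject.

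Knop's tensor category $\mathcal T=\mathcal T(\mathcal A,\delta)$ is the pseudo-abelian closure of a category with objects $[x]$, for $x\in\mathcal A$. The space $\operatorname{Hom}([x],[y])$ has a basis $\langle r\rangle$ indexed by the relations $r\subseteq x\times y$. Composition is
$$\langle s\rangle\langle r\rangle=\delta(r\times_y s\twoheadrightarrow sr)\,\langle sr\rangle ,$$
or $0$ if $sr=\emptyset$. Here $sr$ is the relational product "first $r$, then $s$". Let $\mathcal N$ be the ideal of negligible morphisms, and put $\overline{\mathcal T}=\mathcal T/\mathcal N$.

Write $r^\vee$ for the transpose of $r$. The category $\mathcal A$ is Mal'cev if and only if $rr^\vee r=r$ for all relations [CLP].

### Previous results

Knop's main theorem [K, Thm. 6.1] says that $\overline{\mathcal T}$ is semisimple if $\operatorname{char}K=0$ and $\mathcal A$ is exact and Mal'cev. It parametrizes the simple objects by certain pairs $(x,\pi)$, with $\pi$ an irreducible representation of $\operatorname{Aut}x$. Knop left open whether the hypotheses on $\mathcal A$ are needed. The following has been proved since.

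- Snowden showed that semisimplicity fails for nonempty finite sets [S1], and gave further counterexamples [S2].
- He placed Knop's construction within the Harman–Snowden theory of measures [S2]. That theory has an arithmetic sufficient condition, property (P), for nilpotent endomorphisms to have trace zero [HS].
- He classified the measures on finite posets and proved this trace property for all of them [S3]. This covers a particular non-Mal'cev category, the opposite of the category of finite posets.

To my knowledge, "exact Mal'cev" has remained the only general structural hypothesis known to give semisimplicity. It is the one used in the recent paper [FM].

### New results

Put $\chi(x)=\delta(x\to\mathbf 1)$ and $\chi(\emptyset)=0$. We view a relation $r$ on $x$ as a directed graph. Its object of loops is $\operatorname{Fix}r=\{a: a\,r\,a\}$, and we put
$$\ell(r)=\chi(\operatorname{Fix}r).$$
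Call $r$ *total* if the first projection $r\to x$ is surjective, and then let $d(r)$ be the degree of that projection.

Call $r$ *periodic* if some power $\theta=r^N$, with $N\ge1$, is an equivalence relation. In that case put $\hat r=r^{N+1}$. Neither $\theta$ nor $\hat r$ depends on $N$.

**Theorem A.**

1. Let $\operatorname{char}K=0$. Then $\overline{\mathcal T}$ is semisimple if and only if every periodic relation $r$ satisfies
$$\ell(r)=0\ \text{ if } d(r)=0,\qquad \frac{\ell(r)}{d(r)}=\frac{\ell(\hat r)}{d(\hat r)}\ \text{ if } d(r)\neq0. \tag{F}$$
If $\mathcal A$ is exact, then $r$ induces an automorphism $g$ of $x/\theta$, and (F) is the fixed-point formula
$$\ell(r)=d(r)\,\chi(\operatorname{Fix}g). \tag{F$'$}$$
2. Let $\operatorname{char}K=0$, and consider the condition
$$\ell(r)=\ell(rr^\vee r)\quad\text{for all periodic } r. \tag{M}$$
If $\mathcal A$ is exact, (M) implies that $\overline{\mathcal T}$ is semisimple. If $\delta$ never vanishes, (M) is equivalent to semisimplicity, whether or not $\mathcal A$ is exact.
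3. Let $\operatorname{char}K=p>0$. Then $\overline{\mathcal T}$ is semisimple if and only if $\operatorname{tr}(\langle r\rangle^p)=\ell(r)^p$ for every relation $r$ on every object.

Part 2 contains Knop's semisimplicity theorem. It shows that the Mal'cev identity is needed only for periodic relations, and only after taking traces.

The next theorem shows how much weaker the true condition is. A *pseudovariety* is a class of nonempty finite algebras of one signature, closed under finite products, nonempty subalgebras and homomorphic images. It is an exact, subobject-finite regular category. It is *idempotent* if $f(a,\dots,a)=a$ for all operations $f$. An idempotent pseudovariety is *Taylor* if it contains no two-element algebra whose operations are all projections.

A *cyclic term* $c$ and a *Siggers term* $s$ of an algebra are terms, not required to be idempotent, satisfying
$$c(x_1,\dots,x_p)=c(x_2,\dots,x_p,x_1),\qquad s(x,y,x,z,y,z)=s(y,x,z,x,z,y).$$

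**Theorem B.** Let $\mathcal A$ be a pseudovariety.

1. Suppose $\mathcal A$ is idempotent and $\operatorname{char}K=0$. For every degree function $\delta$, the category $\overline{\mathcal T}(\mathcal A,\delta)$ is semisimple if and only if $\mathcal A$ is Taylor.
2. Suppose $\delta\equiv1$. In characteristic $0$, $\overline{\mathcal T}$ is semisimple if and only if every member of $\mathcal A$ has a Siggers term. In characteristic $p$, it is semisimple if and only if every member has a cyclic term of arity $p$.

So among idempotent algebras in characteristic zero, Snowden's counterexample of finite sets is the only obstruction. The theorem applies to semilattices, lattices and median algebras, none of which form a Mal'cev category. The Taylor condition is also the dividing line in the Bulatov–Zhuk dichotomy for constraint satisfaction problems.

For $\mathcal T$ itself, Knop's theorem has a converse.

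**Theorem C.** Over any field, if $\mathcal T$ is semisimple then $\mathcal A$ is Mal'cev. Hence, if $\operatorname{char}K=0$ and either $\mathcal A$ is exact or $\delta$ never vanishes, then $\mathcal T$ is semisimple if and only if $\mathcal A$ is Mal'cev and $\mathcal N=0$.

The condition $\mathcal N=0$ is decided by the numerical criterion [K, Thm. 8.6].

Finally, an *ordered algebra* is a pair $P=(A,\le)$, where $\le$ is a partial order on $A$ and a subalgebra of $A^2$.

**Theorem D.** Let $\mathcal A$ be a pseudovariety and $\operatorname{char}K=0$. Up to isomorphism, the indecomposable objects of $\mathcal T$ correspond bijectively to the pairs $(P,\pi)$, where $P$ is an ordered algebra in $\mathcal A$ and $\pi$ is an irreducible $K$-representation of $\operatorname{Aut}P$. If $\overline{\mathcal T}$ is semisimple, their nonzero images list its simple objects without repetition.

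## 2. Traces

We describe subobjects, and prove inclusions between them, using elements. These arguments involve only conjunction and existential quantification, so they are valid in any regular category.

For a relation $r$ on $x$, let
$$C_n(r)=\{(a_1,\dots,a_n): a_1\,r\,a_2\,r\cdots r\,a_n\,r\,a_1\}$$
be the object of closed walks of length $n$. By [K, Lemma 3.3],
$$\operatorname{tr}(\langle r\rangle^n)=\chi(C_n(r))\qquad(n\ge1). \tag{1}$$

The first lemma is standard.

**Lemma 1.** $\overline{\mathcal T}$ is semisimple if and only if every nilpotent element of every $\operatorname{End}_{\mathcal T}[x]$ has trace zero.

*Proof.* If the condition holds, the Jacobson radical of $\operatorname{End}_{\mathcal T}[x]$ is negligible. So $\operatorname{End}_{\overline{\mathcal T}}[x]$ is semisimple for all $x$, and [K, Cor. 4.7] applies. Conversely, the trace descends to $\overline{\mathcal T}$, and a nilpotent element of a semisimple algebra is a sum of commutators. ∎

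Call $r$ *tame* if $\chi(C_n(r))=\lambda^na_n$ for all $n\geq1$, for some $\lambda\in K$ and some periodic sequence $(a_n)_{n\ge1}$. The next lemma is in the spirit of the character theory of finite monoids [St].

**Lemma 2.** Let $\operatorname{char}K=0$. If all periodic relations are tame, then $\overline{\mathcal T}$ is semisimple.

*Proof.* We first show that every relation $r$ on $x$ is tame. Choose $N\ge1$ such that $e=r^N$ is idempotent, possibly empty. Put $y=\operatorname{Fix}e$ and $s=r\cap(r^{2N-1})^\vee$.

Traversing a closed walk repeatedly shows that its vertices lie in $y$ and its edges lie in $s$. Conversely, each edge of $s$ lies on a closed walk. Hence $s\subseteq y\times y$ and $C_n(r)=C_n(s)$. If $y=\emptyset$, all $C_n(r)$ are empty and we are done.

Otherwise, we claim that $s^N=e\cap e^\vee$. The inclusion $\subseteq$ follows from the definition of $s$. For $\supseteq$, if $a\,e\,b\,e\,a$, then a walk of length $N$ from $a$ to $b$ is part of a closed walk. So $s^N$ is an equivalence relation on $y$. Thus $s$ is periodic, and $r$ is tame.

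Now extend scalars, so that $K$ is algebraically closed, and let $E=\operatorname{End}[x]$. By tameness there are distinct scalars $\lambda_i$ and scalars $c_i$ with
$$\operatorname{tr}f(\langle r\rangle)=\sum_ic_if(\lambda_i)\quad\text{for all polynomials } f.$$
Here a term with $\lambda_i=0$ adjusts the value at $f=1$.

The nilpotent part in the Jordan decomposition of $\langle r\rangle$ has the form $f(\langle r\rangle)$. For large $m$ and every polynomial $h$, we get $\sum c_if(\lambda_i)^mh(\lambda_i)=0$. So each $c_if(\lambda_i)$ vanishes, and the nilpotent part has trace zero.

Conjugacy classes of primitive idempotents of $E$ correspond to simple $E$-modules. Hence some linear combination $t$ of irreducible characters of $E$ agrees with $\operatorname{tr}$ on all idempotents. The form $t$ kills nilpotents, and the semisimple part of $\langle r\rangle$ is a linear combination of idempotents. Therefore $t\langle r\rangle=\operatorname{tr}\langle r\rangle$. The relations span $E$, so $\operatorname{tr}=t$, and Lemma 1 applies. ∎

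## 3. Proof of Theorem A

Let $r,s$ be total relations on $x$, and write $\langle s\rangle\langle r\rangle=c\langle sr\rangle$. Computing the degree of $r\times_xs\to x$ in two ways gives
$$c\,d(sr)=d(s)\,d(r). \tag{2}$$
When $d(r)\ne0$, put $\mathsf m(r)=\langle r\rangle/d(r)$. If $d(r)$ and $d(s)$ are nonzero, then (2) gives $d(sr)\neq0$ and $\mathsf m(s)\mathsf m(r)=\mathsf m(sr)$. In particular the denominators in (F) are nonzero.

Now let $r$ be periodic, with $\theta=r^N$. Then $r$ and $r^\vee$ are total. If $a\,r\,b$, choose $c$ with $b\,r^{N-1}c$. Then $a\,\theta\,c$, hence $c\,\theta\,a$. This proves the first of the following inclusions, and the others follow from it and totality:
$$r^\vee\subseteq r^{2N-1},\qquad r^\vee r\subseteq\theta,\qquad rr^\vee\subseteq\theta,\qquad r\subseteq rr^\vee r\subseteq\hat r. \tag{3}$$
Any $s$ with $r\subseteq s\subseteq\hat r$ is periodic, with $s^N=\theta$ and $\hat s=\hat r$.

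Define a relation $r^{[n]}$ on $x^n$ by requiring $a_i\,r\,b_{i+1}$ for all $i\in\mathbb Z/n$. It is periodic, and
$$\operatorname{Fix}r^{[n]}=C_n(r),\qquad d(r^{[n]})=d(r)^n.$$
The construction $r\mapsto r^{[n]}$ commutes with $r\mapsto\hat r$ and with $r\mapsto rr^\vee r$.

### Part 1

Assume (F), and apply it to all $r^{[n]}$. If $d(r)=0$, we get $\chi(C_n(r))=0$ for all $n$. Otherwise we get
$$\chi(C_n(r))=d(r)^n\operatorname{tr}(\mathsf m(\hat r)^n).$$
Since $\mathsf m(\hat r)^{N+1}=\mathsf m(\hat r)$, the relation $r$ is tame. Lemma 2 gives semisimplicity.

Conversely, suppose $\overline{\mathcal T}$ is semisimple. If $d(r)\neq0$, then $\mathsf m(r)^N$ is idempotent. So
$$\mathsf m(r)-\mathsf m(\hat r)=\mathsf m(r)\bigl(1-\mathsf m(r)^N\bigr)$$
is nilpotent, and it has trace zero by Lemma 1. This is (F).

Suppose $d(r)=0$. By (3),
$$\{(a,b,c):a\,r\,b,\ b\,\theta\,c\}=\{(a,b,c):a\,r\,b,\ a\,\hat r\,c\}.$$
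Hence $\langle\theta\rangle\langle r\rangle=d(r)\langle\hat r\rangle=0$. As $\langle r\rangle^N$ is a multiple of $\langle\theta\rangle$, we get $\langle r\rangle^{N+1}=0$. So $\ell(r)=0$.

Suppose $\mathcal A$ is exact, and let $q:x\to x/\theta$. By (3), $g=qrq^\vee$ satisfies $g^\vee g=gg^\vee=\mathrm{id}$, so it is an automorphism. We have $\hat r=q^\vee gq$. Thus $d(\hat r)=\delta(q)$ and $\ell(\hat r)=\delta(q)\chi(\operatorname{Fix}g)$. So (F) is equivalent to (F′).

### Part 2, the exact case

Assume (M). We show that each periodic $r$ on $x$ is tame, by induction on the number of equivalence relations on $x$.

Applying (M) to $r^{[n]}$ gives $\chi(C_n(r))=\chi(C_n(rr^\vee r))$. Iterating, we may assume $r=rr^\vee r$. Then $\alpha=r^\vee r$ is an equivalence relation contained in $\theta$.

If $\alpha$ is the diagonal, so is $\theta=(r^\vee)^Nr^N$. By (3), $r$ is then the graph of an automorphism of finite order, which is tame.

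Otherwise let $q:x\to x/\alpha$, and put $r'=qrq^\vee$. Since $r\alpha=r$, we have $r'^N=q\theta q^\vee$. So $r'$ is periodic, and it is tame by induction. For some $c\in K$,
$$\langle r\rangle=\langle rq^\vee\rangle\langle q\rangle,\qquad \langle q\rangle\langle rq^\vee\rangle=c\langle r'\rangle .$$
Hence $\operatorname{tr}(\langle r\rangle^n)=c^n\operatorname{tr}(\langle r'\rangle^n)$, and $r$ is tame. Lemma 2 applies.

### Part 2, the nonvanishing case

Let $r$ be periodic and $\tau=r^\vee r$. We first show that $d(r\tau)=d(r)$.

The surjection $\{(a,b,a'):a\,r\,b,\ a'\,r\,b\}\to\tau$ restricts over the diagonal to $r\to x$. So it has degree $d(r)$, and (2) gives $d(\tau)=d(r^\vee)$.

The surjection $\{(a,a',b):a\,\tau\,a',\ a'\,r\,b\}\to r\tau$ restricts over $r$ to $\{(a,a',b):a\,r\,b,\ a'\,r\,b\}\to r$. So it has degree $d(r^\vee)$, and (2) gives $d(r\tau)=d(r)$.

Put $\varphi(r)=\operatorname{tr}\mathsf m(r)$. Then (M) says $\varphi(r)=\varphi(rr^\vee r)$, while (F) says $\varphi(r)=\varphi(\hat r)$. Since $r$ and $rr^\vee r$ have the same hat, (F) implies (M).

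Conversely, assume (M). Choose $s$ maximal subject to $r\subseteq s\subseteq\hat r$ and $\varphi(s)=\varphi(r)$. We have $s\subseteq s^\vee ss\subseteq\hat r$, and cyclicity of the trace gives
$$\varphi(s^\vee ss)=\varphi(ss^\vee s)=\varphi(s).$$
So $s^\vee ss=s$. By induction, $(s^\vee)^ks^{k+1}=s$ for all $k$. Taking $k=N$ gives $s=\hat r$, which proves (F).

### Part 3

This is the usual Frobenius argument; compare property (P) in [HS].

Let $\sigma$ be the cyclic permutation of $[x]^{\otimes p}$. The endomorphism $\langle r\rangle^{\otimes p}(1-\sigma)$ is nilpotent, and its trace is $\ell(r)^p-\operatorname{tr}(\langle r\rangle^p)$. Lemma 1 gives necessity.

Conversely, $(f+h)^p\equiv f^p+h^p$ modulo sums of commutators. So if $\operatorname{tr}(f^p)=(\operatorname{tr}f)^p$ holds on a basis of $\operatorname{End}[x]$, it holds for all $f$. Iterating this identity shows that nilpotents have trace zero. ∎

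## 4. Proof of Theorem B

We use the following theorem. Its hypothesis is equivalent to the existence of a Taylor term by [T].

**Cyclic term theorem** (Barto–Kozik [BK]). *Let $A$ be a finite idempotent algebra. Suppose the variety it generates contains no two-element algebra whose operations are all projections. Then $A$ has a cyclic term of every prime arity $p>\#A$.*

If $A\in\mathcal A$, the finitely generated algebras of the variety generated by $A$ are quotients of subalgebras of finite powers of $A$. So they lie in $\mathcal A$. In particular the theorem applies to every member of a Taylor pseudovariety.

We also use the following observation. If $c$ is a cyclic term of arity $p$ and $(a_1,\dots,a_p)\in C_p(r)$, then $c(a_1,\dots,a_p)\in\operatorname{Fix}r$.

### 4.1. The trivial degree function

We prove part 2, so let $\delta\equiv1$.

In characteristic $p$, Theorem A(3) says that semisimplicity is equivalent to the implication
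$$C_p(r)\ne\emptyset\ \Longrightarrow\ \operatorname{Fix}r\neq\emptyset.$$
Cyclic terms of arity $p$ give this implication. Conversely, take the free algebra on $x_1,\dots,x_p$ in the variety generated by $A$. Let $r$ be generated by the pairs $(x_i,x_{i+1})$, for $i\in\mathbb Z/p$. A loop of $r$ is a cyclic term.

In characteristic $0$, (F) says that a periodic $r$ has a loop whenever $\hat r$ has one.

Assume this. Following Siggers [Si], take the free algebra on $x,y,z$ in the variety generated by $A$. Let $r$ be generated by the six pairs of distinct generators. Then $r$ is symmetric and $r^2$ is reflexive, so $r$ is periodic. The relation $r^3=rr^\vee r\subseteq\hat r$ has a loop, so $r$ has one. Such a loop is a Siggers term.

Conversely, let $A$ have a Siggers term $s$. Put $u(x)=s(x,\dots,x)$, and choose $m\geq1$ with $u^{2m}=u^m$. On the set $B=u^m(A)$, the operation $s'=u^{2m-1}\circ s$ is idempotent and satisfies the Siggers identity. No projection on a two-element set satisfies that identity. So $(B,s')$ has a cyclic term $c$ of each prime arity $p>\#A$. Then $c(u^mx_1,\dots,u^mx_p)$ is a cyclic term of $A$.

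Given a periodic $r$ on $A$, use Dirichlet's theorem to choose a prime $p>\#A$ with $p\equiv1\pmod N$. Then $r^p=\hat r$. So a loop of $\hat r$ gives a closed walk of length $p$, and hence a loop of $r$. This proves part 2.

### 4.2. Comparing subalgebras

For the rest of this section, $\mathcal A$ is idempotent and $\delta$ is arbitrary. We must now compute $\chi(\operatorname{Fix}r)$, and we cannot divide by degrees, since they may vanish.

Every singleton is a subalgebra. So for a surjection $f:U\to V$ and any $v\in V$,
$$\delta(f)=\chi(f^{-1}(v)),\qquad \chi(U)=\chi(V)\,\chi(f^{-1}(v)). \tag{4}$$
In particular, for a relation $s$, all the nonempty sets $s(a)=\{b:a\,s\,b\}$ have the same value of $\chi$.

Fix $A\in\mathcal A$, and let $\mathcal V$ be the variety it generates. The algebras below are finite members of $\mathcal V$. A *pointed* algebra has a chosen element, always denoted $o$. Pointed subalgebras and relations contain the base point, and pointed homomorphisms preserve it.

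For pointed $V$, define
$$I(V)=\{t(o,v_1,\dots,v_n):\ v_i\in V,\ t\text{ a term with } t(x,y,\dots,y)=x\text{ in }\mathcal V\}.$$

Let $F$ be the free algebra of $\mathcal V$ on $x,y$. Let $\Phi\subseteq F\times V$ be generated by $(x,o)$ and $\{y\}\times V$. Then $\Phi(x)=I(V)$ and $\Phi(y)=V$. So $I(V)$ is a pointed subalgebra, and $\chi(I(V))=\chi(V)$.

Let $V^\circ$ be the stable term of the chain $V\supseteq I(V)\supseteq I(I(V))\supseteq\cdots$. The operator $V\mapsto V^\circ$ is monotone and idempotent. For every pointed homomorphism $f$,
$$\chi(V^\circ)=\chi(V),\qquad f(V^\circ)=f(V)^\circ .$$

For pointed subalgebras $U,U'$ of one algebra, write $U\approx U'$ if $U^\circ=U'^\circ$. This implies $\chi(U)=\chi(U')$.

The relation $\approx$ is preserved by images. It is also preserved by preimages. Indeed $(f^{-1}U)^\circ\subseteq f^{-1}(U^\circ)\subseteq f^{-1}U$, so $f^{-1}U\approx f^{-1}(U^\circ)$. Consequently $\approx$ is preserved by intersections, and by $U\mapsto s(U)$ for any pointed relation $s$.

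**Lemma 3.** Let $V$ be pointed.

1. If $s\subseteq U\times V$ is a relation and $o\in s(a)\cap s(a')$, then $s(a)\approx s(a')$.
2. If $s\subseteq U\times V$ is a pointed relation, then $s(s^\vee(o))\approx s(o)$.
3. Let $Z\subseteq V$ and $H\subseteq V^p$ be pointed subalgebras. Suppose $H$ contains every tuple with one entry in $Z$ and all other entries equal to $o$. Then $(Z^\circ)^p\subseteq H$.

*Proof.* (1) Let $t(x,y,\dots,y)=x$ and $v_i\in s(a')$. Apply $t$ to $(a,o),(a',v_1),\dots,(a',v_n)$. This shows $I(s(a'))\subseteq s(a)$, so $s(a')^\circ\subseteq s(a)^\circ$. The other inclusion follows by symmetry.

(2) We use an auxiliary relation of a kind familiar from absorption theory. Choose $a\in s^\vee(o)$ with $s(a)=\{v_1,\dots,v_k\}$ maximal under inclusion. Define $S\subseteq V^k\times V$ by
$$(y_1,\dots,y_k)\,S\,z\iff\exists u:\ y_1,\dots,y_k,z\in s(u).$$
Then $S(o,\dots,o)=s(s^\vee(o))$. By maximality, $S(v_1,\dots,v_k)=s(a)$. Two applications of (1) give $s(s^\vee(o))\approx s(a)\approx s(o)$.

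(3) Suppose $(z_1,\dots,z_{i-1},o,\dots,o)\in H$. The subalgebra
$$\{z:(z_1,\dots,z_{i-1},z,o,\dots,o)\in H\}$$
contains $o$. By (1), it is equivalent under $\approx$ to the corresponding subalgebra for $z_1=\dots=z_{i-1}=o$, which contains $Z$. So it contains $Z^\circ$. Now induct on $i$. ∎

### 4.3. A counting loop lemma

The existence of a loop in the next proposition is a case of the loop lemma of Barto, Kozik and Niven [BKN]. The count is the new part.

**Proposition 4.** Let $\mathcal A$ be Taylor, and let $r$ be a relation on $A\in\mathcal A$ with $r^N=A\times A$. Then $\operatorname{Fix}r\neq\emptyset$ and $\chi(\operatorname{Fix}r)=d(r)$.

*Proof.* Fix a prime $p>\max(\#A,N)$ and a cyclic term $c$ of arity $p$. Since $r^p=A\times A$, there is a closed walk of length $p$, and hence a loop. Take this loop as the base point $o$.

Put $L=\operatorname{Fix}r$ and $R=r(o)$. By (4), $d(r)=\chi(R)$. We must show that $\chi(L)=\chi(R)$.

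*Step 1: a filtration.* For $0\le k\le N$, let $\alpha_k$ be the transitive closure of the reflexive symmetric relation $\tau_k=(r^k)^\vee r^k$. These are congruences. Since $r$ is total, they increase with $k$, from the diagonal $\alpha_0$ to $\alpha_N=A\times A$. Put
$$q_k:A\to A/\alpha_k,\qquad B_k=\alpha_k(o),\qquad D_k=(r^k)^\vee(o).$$
Because $o$ is a loop, the $D_k$ increase with $k$, and $D_k\subseteq B_k$. Repeated use of Lemma 3(2) gives $D_k\approx\tau_k(o)\approx\tau_k^2(o)\approx\tau_k^4(o)\approx\cdots$. Hence
$$D_k\approx B_k. \tag{5}$$

For a pointed subalgebra $U\subseteq A$ and $0\le k<N$, put $U_k=q_k(U\cap B_{k+1})$. By (4),
$$\chi(U\cap B_{k+1})=\chi(U_k)\,\chi(U\cap B_k).$$
So $\chi(U)=\prod_k\chi(U_k)$. It therefore suffices to prove $L_k\approx R_k$ for each $k$.

*Step 2: $L_k^\circ\subseteq R_k^\circ$.* Let $s=q_kr\subseteq A\times A/\alpha_k$. By (5),
$$s^\vee(o)=r^\vee(B_k)\approx r^\vee(D_k)=D_{k+1}\approx B_{k+1}.$$
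Lemma 3(2) now gives $s(B_{k+1})\approx s(o)=q_k(R)$. The elements of $L$ are loops, so
$$L_k\subseteq s(B_{k+1})\cap q_k(B_{k+1})\approx q_k(R)\cap q_k(B_{k+1})=R_k.$$
The last equality holds because $B_{k+1}$ is a union of $\alpha_k$-classes.

*Step 3: $R_k^\circ\subseteq L_k^\circ$.* Let $Z=q_k(R\cap D_{k+1})$. By (5), $Z\approx R_k$. Let $H$ be the image of $C_p(r)$ in $(A/\alpha_k)^p$.

For $a\in R\cap D_{k+1}$ there is a closed walk
$$o\to a\to a_1\to\dots\to a_{k+1}=o$$
of length $k+2\le p$. Each $a_i$ lies in $D_k\subseteq B_k$. Pad the walk to length $p$ with loops at $o$, and rotate it. This shows that $H$ contains every tuple with one entry in $Z$ and all other entries equal to $o$.

By Lemma 3(3), $(z,\dots,z)\in H$ for each $z\in Z^\circ$. So the $\alpha_k$-class $z$ contains a closed walk of length $p$. This class is a subalgebra of $B_{k+1}$, so applying $c$ gives a loop in it. Thus $R_k^\circ=Z^\circ\subseteq L_k$, and hence $R_k^\circ\subseteq L_k^\circ$. ∎

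### 4.4. Proof of Theorem B(1)

Suppose $\mathcal A$ is Taylor. Let $r$ be periodic on $A$, and let $g$ be the induced automorphism of $A/\theta$.

A $\theta$-class $A'$ fixed by $g$ is a subalgebra with $r(A')\subseteq A'$. So the restriction $r'$ of $r$ to $A'$ satisfies $r'^N=A'\times A'$. By (4), it also satisfies $d(r')=d(r)$.

By Proposition 4, the map $\operatorname{Fix}r\to\operatorname{Fix}g$ is onto, and each fibre has $\chi=d(r)$. If $\operatorname{Fix}g$ is nonempty, (4) gives (F′). If it is empty, both sides of (F′) are zero. So $\overline{\mathcal T}$ is semisimple.

Conversely, suppose $\mathcal A$ contains a two-element algebra $S$ whose operations are projections. Every nonempty subset of a finite power of $S$ is a subalgebra, and every map between such subsets is a homomorphism.

Let $A\subseteq S^2$ have three elements. A surjection $A\to S$ has fibres with one and two elements, so $\chi(S)=1$ by (4). The relation $r=\{(a,b):a\neq b\}$ on $A$ has $r^2=A\times A$, $d(r)=1$ and $\ell(r)=0$. This violates (F′). ∎

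## 5. Proof of Theorem C

Suppose $\mathcal T$ is semisimple. For each relation $R$ there is a morphism $h$ with $\langle R\rangle h\langle R\rangle=\langle R\rangle$. Expanding $h$ in the basis of relations shows that $RSR=R$ for some relation $S$.

We deduce that every reflexive relation $r$ on an object $x$ is symmetric. Define
$$y=\{(a_1,a_2,a_3,a_4)\in x^4:\ a_i\,r\,a_j\text{ for all }i<j\},$$
and define a reflexive relation $R$ on $y$ by
$$a\,R\,b\iff a_i\,r\,b_j\text{ and }b_i\,r\,a_j\text{ for all }i<j.$$
Choose $S$ with $RSR=R$.

Let $\alpha\,r\,\beta$, and put $a=(\alpha,\alpha,\beta,\beta)\in y$. Since $a\,R\,a$, there are $u,v\in y$ with $a\,R\,u\,S\,v\,R\,a$. Moreover, for all $b,b'\in y$,
$$b\,R\,u\ \text{ and }\ v\,R\,b'\quad\Longrightarrow\quad b\,R\,b'. \tag{6}$$

The tuple $u'=(u_1,u_2,u_3,u_3)$ lies in $y$ and satisfies $u'\,R\,u$. By (6), $u'\,R\,a$. In particular $a_3\,r\,u'_4$, that is, $\beta\,r\,u_3$.

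Similarly, $v'=(v_2,v_2,v_3,v_4)$ lies in $y$ and satisfies $v\,R\,v'$. By (6), $a\,R\,v'$. In particular $v'_1\,r\,a_2$, that is, $v_2\,r\,\alpha$.

Now put $b=(\alpha,\beta,\beta,\beta)$ and $b'=(\alpha,\alpha,\alpha,\beta)$. From $a\,R\,u$ and $\beta\,r\,u_3$ we get $b\,R\,u$. From $v\,R\,a$ and $v_2\,r\,\alpha$ we get $v\,R\,b'$. By (6), $b\,R\,b'$. So $b_2\,r\,b'_3$, that is, $\beta\,r\,\alpha$. Hence $r$ is symmetric.

Finally, let $s$ be any relation. On the object $s$, relate $(a,b)$ to $(a',b')$ when $a\,s\,b'$. This relation is reflexive, hence symmetric. Its symmetry says that $ss^\vee s=s$. So $\mathcal A$ is Mal'cev.

The second assertion follows from Theorem A(2) and the fact that a semisimple tensor category has no nonzero negligible morphisms. ∎

## 6. Proof of Theorem D

The argument adapts the Clifford–Munn–Ponizovskii method [St]. For finite sets, the parametrization by posets is due to Bouc and Thévenaz [BT].

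Let $P=(A,\le)$ be an ordered algebra. The surjection $\{a\le b\le c\}\to\{a\le c\}$ is an isomorphism over the diagonal, so it has degree $1$. Thus $\langle\le\rangle$ is idempotent. Denote its image by $[P]$.

The space $\operatorname{Hom}([P],[Q])$ is spanned by multiples of relations. So the elements $\langle u\rangle$ that it contains form a basis. These relations satisfy $u={\le_Q}\,u\,{\le_P}$.

**Step 1: invertible basis elements.** An isomorphism $f:P\to Q$ of ordered algebras gives the invertible basis element $\langle{\le_Q}f\rangle$.

Conversely, let $\langle u\rangle$ be invertible. Expanding its inverse shows that some $\langle v\rangle\langle u\rangle$ is a nonzero multiple of the identity. So the inverse is a multiple of $\langle v\rangle$, and $vu={\le_P}$, $uv={\le_Q}$.

The relation $f=u\cap v^\vee$ projects onto both factors. If $a\,f\,b$ and $a'\,f\,b'$, then $a\le a'$ if and only if $b\le b'$. By antisymmetry, $f$ is the graph of an isomorphism of ordered algebras, and $u={\le_Q}f$.

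The noninvertible basis elements of $\operatorname{End}[P]$ span an ideal $J_P$. By the above,
$$\operatorname{End}[P]/J_P=K[\operatorname{Aut}P].$$
So each irreducible $\pi$ is a simple $\operatorname{End}[P]$-module. Let $Y(P,\pi)$ be the corresponding indecomposable summand of $[P]$. An idempotent of $\operatorname{End}[P]$ acts nontrivially on $\pi$ exactly when its image has $Y(P,\pi)$ as a summand.

**Step 2: a nonzero idempotent $\lambda\langle e\rangle\in\operatorname{End}[A]$ has image isomorphic to some $[Q]$.** The relation $e$ is idempotent. If $a\,e\,c$, there are arbitrarily long walks from $a$ to $c$. A long walk repeats a vertex, so $a\,e\,b\,e\,c$ for some $b\in\operatorname{Fix}e$.

Let $Q=\operatorname{Fix}e/(e\cap e^\vee)$, ordered by $e$. Put $\beta=\delta(\operatorname{Fix}e\to Q)$. Define relations $u\subseteq A\times Q$ and $v\subseteq Q\times A$ by
$$a\,u\,\bar b\iff a\,e\,b,\qquad \bar b\,v\,a\iff b\,e\,a.$$
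Then $vu=e$ and $uv={\le_Q}$. Computing degrees over the diagonals of $\operatorname{Fix}e$ and of $Q$ gives
$$\langle e\rangle^2=\beta\langle e\rangle,\qquad \langle v\rangle\langle u\rangle=\langle e\rangle,\qquad \langle u\rangle\langle v\rangle=\beta\langle\le_Q\rangle.$$
So $\lambda\beta=1$. The idempotents $\lambda\langle e\rangle$ and $\langle\le_Q\rangle$ are the two products of $\lambda\langle v\rangle$ and $\langle u\rangle$. Hence their images are isomorphic.

**Step 3: surjectivity.** Let $Y$ be indecomposable. By Krull–Schmidt it is a summand of some $[A]=[(A,=)]$. Choose $P$ such that $Y$ is a summand of $[P]$ and $\dim\operatorname{End}[P]$ is minimal. Let $W$ be the simple $\operatorname{End}[P]$-module attached to $Y$.

Suppose $J_PW\ne0$. Then some element of $J_P$ acts as the identity on $W$. So some basis element of $J_P$ has nonzero trace on $W$. A multiple of a power of it is an idempotent $\lambda\langle e\rangle\in J_P$ that acts nontrivially on $W$. Its image is a proper summand of $[P]$ having $Y$ as a summand. By Step 2, this contradicts minimality.

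So $J_PW=0$, and $Y\cong Y(P,W)$.

**Step 4: injectivity.** Suppose $Y(P,\pi)\cong Y(Q,\pi')$. A projector of $[P]$ onto this summand factors through $[Q]$ and is not in $J_P$. So there are basis elements $\langle u\rangle:[P]\to[Q]$ and $\langle v\rangle:[Q]\to[P]$ with $\langle v\rangle\langle u\rangle$ invertible.

Thus $[P]$ is a summand of $[Q]$, and by symmetry $[Q]$ is a summand of $[P]$. So $\langle u\rangle$ is an isomorphism. By Step 1 it comes from an isomorphism $P\to Q$, which must carry $\pi$ to $\pi'$.

Finally, indecomposable objects have local endomorphism rings. So their nonzero images in $\overline{\mathcal T}$ remain indecomposable and pairwise nonisomorphic. This gives the last assertion. ∎

## 7. Examples

### Semilattices give the Delannoy category

Let $\mathcal A$ be the pseudovariety of finite semilattices, with $\delta\equiv1$. By Theorem B(2), $\overline{\mathcal T}$ is semisimple over every field. We identify it with the Delannoy category of [HSS], whose semisimplicity is therefore a special case of Theorem B.

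The Delannoy category is the pseudo-abelian closure of the following category. Its objects are finite unions of the $\operatorname{Aut}(\mathbb R,<)$-sets $\mathbb R^{(k)}=\{t_1<\dots<t_k\}$. Its morphisms are invariant functions on products, composed by integration against the compactly supported Euler characteristic.

Let $\Psi(A)$ be the set of right-continuous, weakly increasing step functions $\mathbb R\to A$. Its orbits are copies of $\mathbb R^{(k)}$, indexed by the chains $c_0<\dots<c_k$ in $A$. The functor $\Psi$ preserves finite limits.

Let $f:A'\to A$ be surjective. A fibre of $\Psi(f)$ over a point of such an orbit has Euler characteristic
$$\sum_C(-1)^{\#C-k-1},$$
where $C$ runs over the chains in $A'$ with image $\{c_0,\dots,c_k\}$.

The least elements $m_i$ of the fibres $f^{-1}(c_i)$ form one such chain. For any other $C$, take the first $i$ with $C\cap f^{-1}(c_i)\ne\{m_i\}$, and add or remove $m_i$. This is a sign-reversing involution, so the sum is $1$.

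Hence $[A]\mapsto\Psi(A)$, $\langle r\rangle\mapsto 1_{\Psi(r)}$ defines a tensor functor. It is full by Möbius inversion, because every chain is a subalgebra. Every $\mathbb R^{(k)}$ occurs as a summand of an object in its image. Each orbit has Euler characteristic $\pm1$, so the target has no nonzero negligible morphisms. The kernel is therefore $\mathcal N$, and the functor induces the claimed equivalence.

### The quotients do not collapse

Let $K=\mathbb C$ and $\delta\equiv1$. Let $\mathcal A$ be any Taylor pseudovariety with a member $A$ having at least two elements. Then $\overline{\mathcal T}$ has no super fibre functor, so it has superexponential growth by [D].

Indeed, $[A]$ is a commutative algebra with nondegenerate trace form [K, §9]. Its image under a super fibre functor would be reduced, hence purely even, and of dimension $\chi(A)=1$. But the elements of $A$ give at least two nonzero orthogonal idempotents.

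### Idempotence is needed in Theorem B(1)

Let $\mathcal A$ be generated by $A=(\{0,1\},\,x\wedge\neg y)$. Its members are the finite implication algebras, written dually. They are the sets of faces of finite simplicial complexes, under set difference. They have the semilattice term $x\wedge y$, and hence idempotent cyclic terms of all arities.

Surjections in $\mathcal A$ are restrictions to a subset of the vertices. So for $t\in K$,
$$\delta_t(f)=t^{\#\{\text{vertices of }f^{-1}(0)\}}$$
is a degree function.

The relation $r=A^2\setminus\{(1,1)\}$ has $r^2=A^2$, $\ell(r)=1$ and $d(r)=t$. By (F′) and Theorem B(2), in characteristic zero $\overline{\mathcal T}(\mathcal A,\delta_t)$ is semisimple exactly when $t=1$.

### Exactness is needed in Knop's theorem when $\delta$ has zeros

Let $\mathcal A$ be the category of pairs $(V,W)$ of finite-dimensional $\mathbb F_q$-spaces with $W\subseteq V$. It is regular and additive, hence Mal'cev. Its surjections are the maps that are onto on both spaces.

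Put $\delta(f)=1$ if the kernel $(V,W)$ of $f$ has $V=W$, and $\delta(f)=0$ otherwise. This is a degree function.

On $x=(\mathbb F_q,\mathbb F_q)$, the equivalence relation $r=(\mathbb F_q^2,\text{diagonal})$ has $d(r)=0$ and $\ell(r)=1$. So (F) fails, and $\overline{\mathcal T}$ is not semisimple.
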